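# A short proof that the maximal Grauert domain of a symmetric space is Stein

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burns, Halverscheid and Hind proved that the maximal Grauert domain, or complex crown, of a Riemannian symmetric space of noncompact type is Stein. We reprove this by writing down a strictly plurisubharmonic exhaustion function. The verification consists of one matrix inequality and the exterior derivative of one 1-form. It uses no root decomposition, Iwasawa decomposition or lattice, and no earlier result about the crown.

## 1. Introduction

Let $M=G/K$ be a Riemannian symmetric space of noncompact type, not necessarily irreducible. Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be the Cartan decomposition, and extend the Cartan involution $\theta$ complex linearly to $\mathfrak g_{\mathbb C}$. We take $G$, $K$, $K_{\mathbb C}$ to be connected subgroups of a connected complex group $G_{\mathbb C}$ with Lie algebra $\mathfrak g_{\mathbb C}$. Let $o$ be the base point of $M_{\mathbb C}=G_{\mathbb C}/K_{\mathbb C}$. Put

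$$\Omega=\{H\in\mathfrak p:\ \operatorname{spec}(\operatorname{ad}H)\subset(-\tfrac\pi2,\tfrac\pi2)\},$$

$$\Phi:TM=G\times_K\mathfrak p\to M_{\mathbb C},\qquad \Phi[g,H]=g\exp(iH)\,o .$$

The *crown*, or *Akhiezer–Gindikin domain*, is $\Xi=\Phi(G\times_K\Omega)$. Equivalently, $\Xi=G\exp(i\omega)o$, where $\mathfrak a\subset\mathfrak p$ is maximal abelian and $\omega=\Omega\cap\mathfrak a$ is given by $|\alpha(H)|<\pi/2$ for all restricted roots $\alpha$.

For $z=h\,o$ with $h\in G_{\mathbb C}$, let

$$\theta_z=\operatorname{Ad}(h)\,\theta\,\operatorname{Ad}(h)^{-1}\in\operatorname{End}(\mathfrak g_{\mathbb C}).$$

This is well defined and holomorphic in $z$. We write $\|\cdot\|$ for the Hilbert–Schmidt norm with respect to the standard inner product recalled in §2.

**Theorem.** *The map $\Phi$ is a diffeomorphism of $G\times_K\Omega$ onto the open set $\Xi$, and*

$$\Psi(z)=\|\theta_z\|^2-\log\det\Big(1-\tfrac2\pi\operatorname{ad}H\Big),\qquad z=g\exp(iH)\,o,$$

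*is a smooth strictly plurisubharmonic exhaustion function of $\Xi$. Hence $\Xi$ is Stein.*

The proof is §2. In §3 we show that $G\times_K\Omega$ is the maximal Grauert domain of $M$, which gives the main theorem of [BHH] in its original form (Theorem 9 in the arXiv numbering). In §4 we also recover their Theorem 10, on the extension of arbitrary invariant strictly convex functions. Section 2 does not depend on §§3–4. We do not treat the separate results of [BHH] on automorphism groups and Hermitian symmetric domains.

### Previous proofs

Akhiezer and Gindikin [AG] introduced $\Xi$, proved the diffeomorphism statement, and conjectured that $\Xi$ is Stein. The proofs known to me are the following; see also the survey [Ak, §8].

1. Burns, Halverscheid and Hind [BHH] start from [AG]. They compute the Levi form of an invariant function root space by root space, using Jacobi fields. Such a function exhausts $\Xi$ only modulo $G$. They therefore divide by a cocompact lattice (Borel's theorem), apply Grauert's theorem to the quotient, and return to $\Xi$ by Stein's theorem on coverings.

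2. One can identify $\Xi$ with the Iwasawa domain $\Xi_I$, the component of $\bigcap_{g\in G}gN_{\mathbb C}A_{\mathbb C}o$ containing $o$, which is Stein. For classical groups see [GM, KS1]. In general, $\Xi_I\subset\Xi$ is due to Barchini [Ba], and $\Xi\subset\Xi_I$ to Huckleberry [Hu], who used the functions of [BHH]. Matsuki [Ma] gave an elementary proof of the second inclusion. It uses a description of the orbit space, an analytic Chevalley restriction theorem, and a minimum argument on double cosets. The combination of [Ba] and [Ma] is the most elementary earlier proof I know. Gindikin and Krötz [GK] extended this approach to subdomains.

3. Krötz and Stanton [KS2, §2] obtain plurisubharmonic exhaustion functions, and from them the Stein property, within their theory of holomorphic extension of representations. That theory builds on the inclusion $\Xi\subset\Xi_I$.

### What is new

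The Stein property is not new. The contribution is the proof, which makes two simplifications.

* A single inequality for $\|\theta_z\|^2$ (Lemma 1) gives both the injectivity of $\Phi$ and the exhaustion along $G$-orbits. It replaces the structure theory of [AG], the lattice and the covering theorem. No analysis of $\partial\Xi$ is needed.
* The Levi form (Lemma 2) is read off from the first derivative of $\Phi$, at all points at once. There is no distinction between regular and singular points, and no extension of functions from $\mathfrak a$.

Besides textbook facts about the Cartan decomposition and the exponential map [He], §2 uses only **Grauert's theorem**: a complex manifold with a smooth strictly plurisubharmonic exhaustion function is Stein ([Gr]; [Hö, Theorem 5.2.10]).

Several ideas have antecedents. Passing from convex to plurisubharmonic functions is the strategy of [BHH]; for compact type see [AL, Bi]. The differential of $\Phi$ is classical [AG, Sz]. Lemma 1 is a quantitative form of Kempf–Ness convexity [KN, RS], applied to the involutions $\theta_z$, which also appear in [Ma]. Identity (3) below says that $du\circ J$ is the pull-back of the canonical 1-form by a Legendre transform. For $f=|H|^2/2$ this goes back to [GS, LS], and Legendre transforms are used similarly for compact type in [BFHMN].

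## 2. Proof of the Theorem

Let $\kappa$ be the Killing form, and give $\mathfrak g_{\mathbb C}$ the Hermitian inner product $\langle Z,W\rangle=-\kappa(Z,\theta\overline W)$. We use the following standard facts.

* $\mathfrak k\perp\mathfrak p$, $[\mathfrak p,\mathfrak p]\subset\mathfrak k$, and $G=\exp(\mathfrak p)K$.
* $(\operatorname{ad}Z)^*=-\operatorname{ad}(\theta\overline Z)$, and hence $\|\operatorname{ad}Z\|=|Z|$.
* For $H\in\mathfrak p$, the operator $\operatorname{ad}H$ is self-adjoint and anticommutes with $\theta$. So its spectrum is symmetric about $0$. Even functions of $\operatorname{ad}H$ preserve $\mathfrak k$ and $\mathfrak p$, and odd functions map each into the other.

For $H\in\mathfrak p$, define commuting symmetric operators on $\mathfrak p$ by

$$C=\cos(\operatorname{ad}H),\qquad S=\frac{\sin(\operatorname{ad}H)}{\operatorname{ad}H}.$$

Both are positive definite when $H\in\Omega$.

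### Step 1. The differential of $\Phi$

Let $q:G\times\mathfrak p\to M_{\mathbb C}$ be $q(g,H)=g\exp(iH)o$. Write tangent vectors at $(g,H)$ as $(Y,V)\in\mathfrak g\times\mathfrak p$, using left translation on $G$. Identify $T_{q(g,H)}M_{\mathbb C}$ with $\mathfrak p_{\mathbb C}$, using translation by $g\exp(iH)$. The complex structure $J$ then becomes multiplication by $i$.

By the formula for the derivative of $\exp$, the vector $dq(Y,V)$ is the $\mathfrak p_{\mathbb C}$-component of

$$e^{-i\operatorname{ad}H}\,Y+\frac{1-e^{-i\operatorname{ad}H}}{\operatorname{ad}H}\,V .$$

Separating even and odd parts gives

$$dq(Y,V)=C\,Y_{\mathfrak p}+i\big(SV-\sin(\operatorname{ad}H)\,Y_{\mathfrak k}\big).\tag{1}$$

The pairs $(X,V)\in\mathfrak p\times\mathfrak p$ represent the tangent space of $G\times_K\mathfrak p$ at $[g,H]$, and for them

$$d\Phi(X,V)=CX+iSV.\tag{2}$$

Thus $\Phi$ is a local diffeomorphism on $G\times_K\Omega$, and $\Xi$ is open.

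### Step 2. An inequality

**Lemma 1.** *Let $X,H\in\mathfrak p$ and $z=\exp(X)\exp(iH)\,o$. Then*

$$\|\theta_z\|^2\ \ge\ \dim\mathfrak g+8\,|CX|^2,$$

*with equality if $X=0$.*

*Proof.* The operator $U=e^{i\operatorname{ad}H}\theta\, e^{-i\operatorname{ad}H}=e^{2i\operatorname{ad}H}\theta$ is a unitary, self-adjoint automorphism of $\mathfrak g_{\mathbb C}$, and $\theta_z=e^{\operatorname{ad}X}Ue^{-\operatorname{ad}X}$. Take an orthonormal eigenbasis of $\operatorname{ad}X$, with eigenvalues $x_j$. Since $|U_{jk}|=|U_{kj}|$ and $\cosh 2t\ge1+2t^2$,

$$\|\theta_z\|^2=\sum_{j,k}|U_{jk}|^2\cosh 2(x_j-x_k)\ \ge\ \|U\|^2+2\,\|[\operatorname{ad}X,U]\|^2,$$

with equality if $X=0$. Here $\|U\|^2=\dim\mathfrak g$. Also $[\operatorname{ad}X,U]=\operatorname{ad}(X-UX)\,U$, and this operator has norm

$$|X-UX|=|X+e^{2i\operatorname{ad}H}X|=2|CX|.\qquad\square$$

It follows that $\Phi$ is injective on $G\times_K\Omega$. Indeed, suppose two points have the same image $z$. After translating by $G$, we may write them as $[\exp X,H]$ and $[e,H']$. Applying Lemma 1 to both gives

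$$\dim\mathfrak g=\|\theta_z\|^2\ge\dim\mathfrak g+8|CX|^2,$$

so $X=0$. Then $e^{2i\operatorname{ad}H}=\theta_z\theta=e^{2i\operatorname{ad}H'}$. The spectra of $2\operatorname{ad}H$ and $2\operatorname{ad}H'$ lie in $(-\pi,\pi)$, so taking principal logarithms gives $H=H'$.

Hence $\Phi:G\times_K\Omega\to\Xi$ is a diffeomorphism.

### Step 3. The Levi form

Let $f$ be a smooth $K$-invariant function on $\Omega$. By Step 2, $u(g\exp(iH)o)=f(H)$ defines a smooth function on $\Xi$. Write $\nabla f\in\mathfrak p$ and $F\in\operatorname{End}(\mathfrak p)$ for the gradient and Hessian of $f$ at $H$.

**Lemma 2.** *The Levi form of $u$ at $g\exp(iH)o$ is positive definite if and only if $F$ is positive definite.*

*Proof.* By $K$-invariance, $0=\kappa(\nabla f,[Y,H])=\kappa([H,\nabla f],Y)$ for all $Y\in\mathfrak k$. So $[H,\nabla f]=0$, and therefore

$$C\,\nabla f=S\,\nabla f=\nabla f .$$

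By (2), $du(CX+iSV)=\langle\nabla f,V\rangle=\langle\nabla f,SV\rangle$. In other words, $du(Z)=\langle\nabla f,\operatorname{Im}Z\rangle$ for $Z\in\mathfrak p_{\mathbb C}$, just as on a tube domain. Thus $du(iZ)=\langle\nabla f,\operatorname{Re}Z\rangle$. By (1), the 1-form $\eta=q^*(du\circ J)$ on $G\times\Omega$ is

$$\eta(Y,V)=\langle\nabla f,\,CY_{\mathfrak p}\rangle=\langle\nabla f,\,Y\rangle .\tag{3}$$

Regard $(X,V),(X',V')\in\mathfrak p\times\mathfrak p$ as vector fields that are left invariant on $G$ and constant on $\Omega$. Their bracket is $([X,X'],0)$, and $\eta$ vanishes on it because $[X,X']\in\mathfrak k$. Hence

$$d\eta\big((X,V),(X',V')\big)=\langle FV,X'\rangle-\langle FV',X\rangle .$$

Put $\sigma=-d(du\circ J)=2i\partial\bar\partial u$ and $Q=C^{-1}FS^{-1}$. By (2), the last formula says

$$\sigma(A+iB,\,A'+iB')=\langle QB',A\rangle-\langle QB,A'\rangle\qquad(A,B,A',B'\in\mathfrak p).$$

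Since $\sigma$ has type $(1,1)$, we have $\sigma(A,iA')=\sigma(A',iA)$. So $Q$ is symmetric. Up to a positive constant, the Levi form at $Z=A+iB$ is

$$\sigma(Z,iZ)=\langle QA,A\rangle+\langle QB,B\rangle .$$

Finally, $P=(CS)^{-1}$ is positive definite, and $Q$ is similar to $S^{-1}QS=PF$, hence to $P^{1/2}FP^{1/2}$. Thus the symmetric operators $Q$ and $F$ have the same signature. $\square$

### Step 4. Conclusion

Let $\lambda_j$ be the eigenvalues of $\operatorname{ad}H$, which are symmetric about $0$. Take

$$f(H)=-\log\det\big(1-\tfrac2\pi\operatorname{ad}H\big)=-\tfrac12\sum_j\log\big(1-\tfrac{4}{\pi^2}\lambda_j^2\big).$$

This function is smooth, $K$-invariant and nonnegative on $\Omega$, and its sublevel sets are compact. The operator $R=(\frac\pi2-\operatorname{ad}H)^{-1}$ is positive definite, and for $V\ne0$

$$\langle FV,V\rangle=\operatorname{tr}\big((R\operatorname{ad}V)^2\big)=\|R^{1/2}(\operatorname{ad}V)R^{1/2}\|^2>0 .$$

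By Lemma 2, $u$ is strictly plurisubharmonic. The function $\|\theta_z\|^2$ is a sum of squared moduli of holomorphic functions. So $\Psi=\|\theta_z\|^2+u$ is strictly plurisubharmonic.

Now suppose $\Psi(z)\le c$, and write $z=\exp(X)\exp(iH)o$ with $X\in\mathfrak p$ and $H\in\Omega$. Then $H$ lies in the compact set $\{f\le c\}\subset\Omega$, on which $C\ge\varepsilon$ for some $\varepsilon>0$. Lemma 1 gives $8\varepsilon^2|X|^2\le c$. So $(X,H)$ lies in a fixed compact subset of $\mathfrak p\times\Omega$, and $\{\Psi\le c\}$ is compact.

Thus $\Psi$ is a strictly plurisubharmonic exhaustion function, and $\Xi$ is Stein by Grauert's theorem. $\blacksquare$

## 3. The crown is the maximal Grauert domain

This identification is known ([AG, Sz]; [BHH, Theorem 5]). We include a proof so that nothing is quoted from [BHH].

For a geodesic $\gamma$, define $\psi_\gamma:\mathbb C\to TM$ by $\psi_\gamma(s+it)=t\gamma'(s)$. Let $D\subset TM$ be an open neighbourhood of the zero section. A complex structure $J$ on $D$ is *adapted* if each $\psi_\gamma$ is holomorphic on $\psi_\gamma^{-1}(D)$. We call $(D,J)$ a *Grauert domain* if $J$ is adapted and $D$ is fibrewise star-shaped. The remark below covers the other usual convention.

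**Proposition 3.** *The complex structure pulled back by $\Phi$ makes $G\times_K\Omega$ a Grauert domain. Every Grauert domain is contained in it and carries the induced complex structure. So the maximal Grauert domain of $M$ is biholomorphic to $\Xi$, and is Stein.*

*Proof.* For $\gamma(s)=g\exp(sH)o$, the map $\Phi\psi_\gamma(\zeta)=g\exp(\zeta H)o$ is holomorphic. This proves the first assertion.

Let $(D,J)$ be any Grauert domain. We show that $\Phi|_D$ is holomorphic, by the uniqueness argument of [LS]. Along the zero section, adaptedness gives $J(X,0)=(0,X)$, so $d\Phi$ is complex linear there by (2).

Fix $\gamma$. The open set $\Delta=\psi_\gamma^{-1}(D)$ is connected and contains $\mathbb R$. A variation $\gamma_\epsilon$ through geodesics gives a field $\xi=\partial_\epsilon\psi_{\gamma_\epsilon}|_{\epsilon=0}$ over $\Delta$. Both $\xi$ and $d\Phi(\xi)$ are holomorphic, being derivatives of families of holomorphic maps.

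Choose such fields $\xi_1,\dots,\xi_n$ whose values at $0$ form a real basis of $T_{\gamma(0)}M$. They form a complex frame of $\psi_\gamma^*TD$ at $0$, and hence off a discrete set $E\subset\Delta$. Over $\Delta\setminus E$, let $L$ be the complex linear bundle map with $L\xi_j=d\Phi(\xi_j)$. For every variation field $\xi$, the holomorphic section $L\xi-d\Phi(\xi)$ vanishes on $\mathbb R\setminus E$, so it vanishes identically.

For nonreal $\zeta$, the vectors $\xi(\zeta)$ fill the tangent space, because $\gamma\mapsto\psi_\gamma(\zeta)$ is a diffeomorphism from the space of parametrized geodesics onto $TM$. Thus $d\Phi=L$ at the nonreal points of $\Delta\setminus E$. By continuity, $d\Phi$ is complex linear along $\psi_\gamma(\Delta)$. These sets cover $D$, so $\Phi|_D$ is holomorphic.

Suppose $D\not\subset G\times_K\Omega$. Being connected, $D$ contains a point $[g,H]$ with $H\in\partial\Omega$. Choose $0\neq Y\in\mathfrak g$ with $[H,Y]=\frac\pi2Y$. Then $V=Y-\theta Y\in\mathfrak p$ is nonzero, and $(\operatorname{ad}H)^2V=(\frac\pi2)^2V$. For $t<1$ close to $1$, formula (2) at $[g,tH]$ gives

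$$J(0,V)=\Big(-\frac{\tan(t\pi/2)}{t\pi/2}\,V,\ 0\Big).$$

This is unbounded as $t\to1$, contradicting the continuity of $J$ at $[g,H]$. $\square$

*Remark.* One may instead allow any connected $D$ with a real-analytic complex structure that is adapted near $M$. The conclusion is the same. The identity $d\Phi\circ J=i\,d\Phi$ holds near $M$ by the argument above, hence on $D$ by analyticity, and the last paragraph of the proof uses only connectedness.

## 4. Arbitrary invariant convex functions

Lemma 2 also gives [BHH, Theorem 10]. Let $W$ be the Weyl group of $\mathfrak a$.

**Corollary 4.** *Let $f_0$ be a smooth $W$-invariant function on $\omega$ with positive definite Hessian. Then its $G$-invariant extension to $\Xi$ is smooth and strictly plurisubharmonic.*

*Proof.* The smooth Chevalley theorem [Da] states that every smooth $W$-invariant function on $\mathfrak a$ extends to a smooth $K$-invariant function on $\mathfrak p$. Applying it after multiplication by $W$-invariant cutoffs shows that the $K$-invariant extension $f$ of $f_0$ to $\Omega$ is smooth. By Lemma 2, it suffices to show that $F>0$.

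Fix $0<r<1$ and choose $c>0$ with $\operatorname{Hess}f_0\ge c$ on $r\overline\omega$. Let $H\in r\omega$ be regular. Since $\nabla f$ commutes with $H$, it lies in $\mathfrak a$ and equals $\nabla f_0$. Hence $F$ preserves $\mathfrak a$ and equals $\operatorname{Hess}f_0$ there.

Equivariance of the gradient gives $F[Y,H]=[Y,\nabla f]$ for $Y\in\mathfrak k$. Take $Y=X_\alpha+\theta X_\alpha$, with $X_\alpha$ a root vector. Then $X_\alpha-\theta X_\alpha$ is an eigenvector of $F$ with eigenvalue

$$\frac{\alpha(\nabla f_0(H))}{\alpha(H)}=\frac{\langle\nabla f_0(H)-\nabla f_0(H'),\,H-H'\rangle}{|H-H'|^2}\ \ge\ c,$$

where $H'\in r\omega$ is the reflection of $H$ in $\ker\alpha$. These vectors and $\mathfrak a$ span $\mathfrak p$, so $F\ge c$ at $H$. By continuity and $K$-invariance, $F\ge c$ on $r\Omega$. Since $r<1$ was arbitrary, $F>0$ on $\Omega$. $\square$
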